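\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\im}{{\rm im}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\ur}{{\rm ur}}
\newcommand{\et}{\text{\rm \'et}}
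\newcommand{\ve}{\varepsilon}
\newcommand{\arr}{\rightarrow}
\newcommand{\larr}{\longrightarrow}
\newcommand{\se}{\subseteq}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The Schur multiplier of ${\rm SL}_2(\mathbb{Z}[1/n])$ for all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the calculation of $H_2(\SL_2(\z[1/n]),\z)$, which was known when $n$ is prime or is divisible by $2$, $3$, $5$, $7$ or $13$. As soon as $n$ has two distinct prime factors, this group has rank one and embeds in $H_2(\SL_2(\q),\z)$, and we give its exact structure. The answer disproves a conjecture of Mirzaii, Ramos and Verissimo in every case to which it applies. When $n=p$ is prime, we identify the kernel of the map to $H_2(\SL_2(\q),\z)$ in terms of Mazur's Eisenstein ideal.
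\end{abstract}

\maketitle

\section*{Introduction}

The groups $\SL_2(\z[1/n])$ are among the simplest $S$-arithmetic groups, and their homology is related both to algebraic $K$-theory and to modular forms. They depend only on the primes dividing $n$, so $n$ will always be square-free. The subject of this article is their second integral homology, or Schur multiplier.

Adem and Naffah \cite{AN} treated the case where $n$ is prime, and Bui and Ellis \cite{BE} handled most $n\leq 50$ by computer. Hutchinson \cite{Hut} found the Schur multiplier when $6\mid n$. Mirzaii, Ramos and Verissimo \cite[Theorem A]{MRV} extended this to all $n$ divisible by one of $2$, $3$, $5$, $7$, $13$, and they conjectured a formula for the other composite $n$ \cite[Conjecture 7.3]{MRV}. Since then, Picinini \cite{Pic} has studied the ranks of the higher homology groups, and Amorim, Picinini, Ramos and Verissimo \cite{APRV} have refined Hutchinson's results on rings of $S$-integers with $S$ large. Both works list the cases above as the known ones. Our main theorem removes the divisibility hypothesis.

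\begin{thmA}
Let $n$ be a square-free positive integer with at least two prime factors.
\par {\rm (i)} If $n$ is even, then
\[
H_2(\SL_2(\z[1/n]),\z)\simeq \z\oplus\bigoplus_{p\mid n}\z/(p-1).
\]
\par {\rm (ii)} If $n$ is odd, let $q$ be a prime factor of $n$ for which the $2$-adic valuation of $q-1$ is least. Then
\[
H_2(\SL_2(\z[1/n]),\z)\simeq \z\oplus\z/((q-1)/2)\oplus\bigoplus_{p\mid (n/q)}\z/(p-1).
\]
\end{thmA}

Together with \cite{AN}, this gives the Schur multiplier for every $n$. The new cases are those in which $n$ is prime to $2\cdot3\cdot5\cdot7\cdot13$. In each of them, both the rank and the order of the torsion subgroup differ from the conjectured ones (Remark \ref{conj}). For instance,
\[
H_2(\SL_2(\z[1/187]),\z)\simeq\z\oplus\z/5\oplus\z/16,
\]
whereas the conjecture predicts $\z^3\oplus\z/16$.

Theorem A comes from a more precise statement, which also covers prime $n$. The Euler class $e$ and the tame symbols $\delta_p$, recalled in Section \ref{sec1}, define a homomorphism
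\[
\theta_n=(e,(\delta_p)_{p\mid n}):H_2(\SL_2(\z[1/n]),\z)\larr\z\oplus\bigoplus_{p\mid n}\F_p^\times .
\]
If $n$ is even, let $M_n$ be the whole target of $\theta_n$. If $n$ is odd, let $M_n$ be the subgroup of index two
\[
M_n:=\Big\{(k,(x_p)_{p\mid n}):(-1)^k=\prod_{p\mid n}\leg{x_p}{p}\Big\}.
\]

\begin{thmB}
Let $n>1$ be square-free.
\par {\rm (i)} The image of $\theta_n$ is $M_n$.
\par {\rm (ii)} If $n$ has at least two prime factors, or if $n=2,3$, then $\theta_n$ is injective.
\par {\rm (iii)} If $n=p\geq5$ is prime, then $\ker(\theta_p)$ is naturally isomorphic to $\II\cdot H_1(X_0(p)(\C),\z)$, where $\II$ is the Eisenstein ideal of level $p$.
\end{thmB}

As a consequence we obtain a localization sequence for all subrings of $\q$ other than $\z$. For $\z[1/n]$ it was proved in \cite{Hut} when $6\mid n$ and in \cite{APRV} when $2\mid n$. We write $\mu(\q_p)$ for the group of roots of unity of $\q_p$. It is $\F_p^\times$ for odd $p$ and $\{\pm1\}$ for $p=2$.

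\begin{thmC}
For every subring $A\neq\z$ of $\q$ there is an exact sequence
\[
H_2(\SL_2(A),\z)\larr H_2(\SL_2(\q),\z)\larr\bigoplus_{p\notin A^\times}\mu(\q_p)\larr0 .
\]
The first map fails to be injective exactly when $A=\z[1/p]$ for a prime $p\notin\{2,3,5,7,13\}$.
\end{thmC}

The Mayer--Vietoris method of \cite{Hut} and \cite{MRV} reduces the injectivity of $\theta_n$ to the case $n=pq$. The primes $2$, $3$, $5$, $7$, $13$ are those for which $X_0(p)$ has genus zero, and for the other primes we need the arithmetic of the Jacobian $J_0(p)$. A torsion point of $J_0(p)$ defines a central extension of $\SL_2(\z[1/p])$. We show that if the point has order prime to $p$ and the extension is restricted from $\SL_2(\z[1/pq])$, then the point is unramified at $p$. By a theorem of Ribet \cite{Rib99}, which rests on Mazur's work \cite{Maz} and on level lowering, there are only $N^2$ such points, where $N$ is the numerator of $(p-1)/12$. A direct calculation shows that the Euler class and the tame symbol already account for $N^2$ of them.

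The idea of playing the reductions of $J_0(p)$ and $J_0(q)$ against each other is taken from Ribet's paper \cite{Rib91}, which determines the intersection of the two old parts of $J_0(pq)$ up to groups of $2$-power order. Our count also controls the $2$-primary part. One of its steps is the proof of Ihara's lemma by the congruence subgroup property, as in \cite{Rib84}. The links between $K_2$, level lowering and the second homology of $S$-arithmetic groups are discussed by Calegari and Venkatesh \cite{CV}. The rank in Theorem A, though not the torsion, can also be deduced from the automorphic results of Blasius, Franke and Grunewald \cite{BFG}.

The article is organized as follows. Sections \ref{sec1} and \ref{sec2} collect the known results on $\SL_2(\z[1/n])$ and $J_0(p)$ that we use. Section \ref{sec3} describes $\theta_p$ through the first homology of $\Gamma_0(p)$. Section \ref{sec4} studies the effect of inverting one more prime. Section \ref{sec5} treats the case $n=pq$, and Section \ref{sec6} deduces Theorems A, B and C.

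\section{The group \texorpdfstring{$\SL_2(\z[1/n])$}{SL2(Z[1/n])} and the map \texorpdfstring{$\theta_n$}{theta}}\label{sec1}

We write $G_n:=\SL_2(\z[1/n])$, so that $G_1=\SL_2(\z)$, and we omit the coefficients in integral homology. A \emph{character} of a group $G$ is a homomorphism to an abelian group, and we identify it with the induced map on $H_1(G)$. Put
\[
E_{12}(x):=\mt1x01,\quad E_{21}(x):=\mt10x1,\quad T:=E_{12}(1),\quad \pi_d:=\mt d001,\quad\beta_d(\gamma):=\pi_d\gamma\pi_d^{-1}.
\]
For a prime $p\nmid m$, let $\Gamma(m,p)$ be the kernel of the surjection $G_m\arr\SL_2(\F_p)$, and let $\Gamma_0(m,p)$ be the preimage of the upper triangular subgroup ${\rm B}(\F_p)$. Thus $\Gamma_0(1,p)$ is the classical group $\Gamma_0(p)$. The upper left entry modulo $p$ is a surjective character $\chi:\Gamma_0(m,p)\arr\F_p^\times$.

\begin{thm}[Ihara, Serre]\label{amalgam}
Let $\Gamma$ be a subgroup of $\SL_2(\q)$ which is dense in $\SL_2(\q_p)$. Then $\Gamma$ is the amalgamated product of $\Gamma\cap\SL_2(\z_p)$ and $\Gamma\cap\pi_p^{-1}\SL_2(\z_p)\pi_p$ over their intersection. In particular, if $p\nmid m$, then
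\[
G_{mp}=G_m\ast_{\Gamma_0(m,p)}\pi_p^{-1}G_m\pi_p .
\]
\end{thm}
\begin{proof}
See \cite[Chap. II, \S1.4]{Trees}.
\end{proof}

The corresponding Mayer--Vietoris sequence \cite[Chap. II, \S7]{Brown} contains the exact segment
\begin{equation}\label{MV}
H_2(G_m)\oplus H_2(G_m')\arr H_2(G_{mp})\overset{\partial}{\arr}H_1(\Gamma_0(m,p))\arr H_1(G_m)\oplus H_1(G_m'),
\end{equation}
where $G_m':=\pi_p^{-1}G_m\pi_p$. We set $\delta_p:=\chi\circ\partial$. Up to inversion this is the tame symbol \cite[Proposition 5.6]{Hut}, but we use only the definition.

A central extension of a group $G$ by an abelian group $A$ has a class in $H^2(G,A)$, and hence defines a homomorphism $H_2(G)\arr A$. If $A$ is divisible, this gives an isomorphism $H^2(G,A)\simeq\Hom(H_2(G),A)$. Let $e:H_2(G_n)\arr\z$ be the homomorphism defined by the preimage of $G_n$ in the universal covering group of $\SL_2(\R)$. This completes the definition of $\theta_n$, and we put
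\[
K_n:=\ker(\theta_n).
\]

The maps $\theta_n$ are compatible: if $m\mid n$, the composite of $H_2(G_m)\arr H_2(G_n)$ with $\theta_n$ is $\theta_m$, extended by $1$ at the primes dividing $n/m$. Indeed, for $p\mid m$ the inclusion $G_m\se G_n$ respects the amalgams at $p$, and for $p\mid(n/m)$ the group $G_m$ lies in a factor of the amalgam at $p$. With the same convention, $M_m\se M_n$.

\begin{lem}\label{sections}
Let $G=V\ast_{V_0}V'$, with boundary map $\partial:H_2(G)\arr H_1(V_0)$. Suppose that a central extension of $G$ by $A$ has homomorphic sections $s$ over $V$ and $s'$ over $V'$. Then $x(\gamma):=s(\gamma)s'(\gamma)^{-1}$ is a character $V_0\arr A$, and the map $H_2(G)\arr A$ defined by the extension is $x\circ\partial$, up to a universal sign.
\end{lem}
\begin{proof}
The extension is obtained by gluing $V\times A$ and $V'\times A$ along $V_0\times A$ by means of $x$. Its class is therefore the image of $x$ under the connecting map $H^1(V_0,A)\arr H^2(G,A)$, which is adjoint to $\partial$.
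\end{proof}

Changing the sign of $e$ or of $\partial$ affects none of our theorems, so we take the sign in Lemma \ref{sections} to be $+$.

\begin{thm}[Mennicke, Serre]\label{CSP}
Let $m>1$ and let $\Gamma$ have finite index in $G_m$. Then $[\Gamma,\Gamma]$ contains a principal congruence subgroup of $G_m$. Hence $H_1(\Gamma)$ is finite, and it is the topological abelianization of the closure of $\Gamma$ in $\prod_{r\nmid m}\SL_2(\z_r)$.
\end{thm}
\begin{proof}
Every noncentral normal subgroup of $G_m$ contains a principal congruence subgroup; see \cite{Men} and \cite[Proposition 2 and Th\'eor\`eme 2]{Ser70}. Apply this to $[\Gamma',\Gamma']$, where $\Gamma'\se\Gamma$ is normal and of finite index in $G_m$.
\end{proof}

\begin{lem}\label{local}
Let $p\geq5$ and let $\BB_p\se\SL_2(\z_p)$ be the preimage of ${\rm B}(\F_p)$. Then $\SL_2(\z_p)$ is perfect, and the upper left entry induces an isomorphism $\BB_p^{\ab}\simeq\F_p^\times$.
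\end{lem}
\begin{proof}
The group $\SL_2(\z_p)$ is generated by the matrices $E_{12}(x)$ and $E_{21}(y)$ with $x,y\in\z_p$. The kernel of $\BB_p\arr\F_p^\times$ is generated by the $E_{12}(x)$ and $E_{21}(py)$. To see this, use the factorization into lower unipotent, diagonal and upper unipotent matrices, and note that the diagonal factor of $E_{12}(1)E_{21}(py)$ has upper left entry $1+py$. Since $2$ and $2^2-1$ are units, each generator is the commutator of ${\rm diag}(2,1/2)^{\pm1}$ with a generator of the same form.
\end{proof}

\begin{thm}[Adem--Naffah, Bui--Ellis, Hutchinson]\label{known}
We have $H_2(G_2)\simeq H_2(G_3)\simeq\z$ and $H_2(G_6)\simeq\z\oplus\z/2$.
\end{thm}
\begin{proof}
See \cite{AN}, \cite[Table 1]{BE} and \cite[Theorem 6.12]{Hut}.
\end{proof}

We also recall three consequences of the decomposition $G_1\simeq\z/4\ast_{\z/2}\z/6$. The group $H_2(G_1)$ vanishes, $H_1(G_1)$ is cyclic of order $12$ with generator $T$, and every finite subgroup of $G_1$ injects into $H_1(G_1)$.

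\section{The Jacobian of \texorpdfstring{$X_0(p)$}{X0(p)}}\label{sec2}

For a prime $p\geq5$, put
\[
t:=\gcd(p-1,12),\qquad N:=(p-1)/t,
\]
and let $J=J_0(p)$ be the Jacobian of $X_0(p)$ over $\q$. The \emph{Eisenstein ideal} $\II$ of the Hecke algebra of $J$ is generated by $1+w_p$ and by the $T_r-r-1$ for primes $r\neq p$. The \emph{Shimura subgroup} $\Sigma$ is the kernel of the pullback map $J_0(p)\arr J_1(p)$. Let $\Phi$ be the finite group of components of the fibre at $p$ of the N\'eron model of $J$. Reduction gives a homomorphism $J(\q_p^{\ur})\arr\Phi$.

\begin{thm}[Ogg, Mazur, Grothendieck]\label{facts}
Let $p\geq5$ be a prime.
\par {\rm (i)} The class of the divisor $(0)-(\infty)$ has order $N$ in $J$.
\par {\rm (ii)} The group $\Sigma$ is contained in $J(\q_p^{\ur})$ and maps injectively to $\Phi$.
\par {\rm (iii)} If $\ell\neq p$ is a prime and $\sigma,\tau$ lie in the same inertia group at $p$, then $(\tau-1)(\sigma-1)=0$ on $J[\ell^\infty]$.
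\end{thm}
\begin{proof}
For (i) see \cite{Ogg}. For (ii) see \cite[Chap. II, \S11, in particular Proposition 11.9]{Maz}. Part (iii) holds because $J$ is semistable at $p$ \cite{DR}; see \cite[Expos\'e IX, Proposition 3.5]{SGA7}.
\end{proof}

A point of $J(\overline\q)$ is \emph{unramified at $p$} if it is fixed by every inertia subgroup of $\Gal(\overline\q/\q)$ at a place above $p$.

\begin{thm}[Mazur, Ribet]\label{ribet}
Let $p\geq5$ and $\ell\neq p$ be primes. The group $J[\II]$ has order $N^2$, and it contains every point of $J[\ell^\infty]$ which is unramified at $p$.
\end{thm}
\begin{proof}
See \cite[\S3]{Rib99} or \cite[\S5, Facts 5 and 6]{BR}. Those papers are concerned with $p\geq23$, so we check the smaller primes directly. For $p=5,7,13$ we have $J=0$ and $N=1$.

For $p=11,17,19$ the Jacobian is an elliptic curve, $N=5,4,3$ respectively, and $J[\II]=J[N]$ by \cite[Chap. II, Proposition 9.7]{Maz}. The tables in \cite{Cre} show that the minimal discriminant of $J$ has $p$-adic valuation $N$, and that no curve isogenous to $J$ over $\q$ has a larger valuation. Over $\q_p^{\ur}$, the curve $J$ is a Tate curve with component group $\z/N$. Let $D$ be the group of points of $J[\ell^\infty]$ unramified at $p$. Then $ND$ is stable under $\Gal(\overline\q/\q)$ and lies in the subgroup $\mu_{\ell^\infty}$ of the Tate curve. If $ND\neq0$, the subgroup $\mu_\ell$ is defined over $\q$, and the discriminant of $J/\mu_\ell$ has valuation $\ell N$. This is impossible, so $D\se J[N]$.
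\end{proof}

\section{The first homology of \texorpdfstring{$\Gamma_0(p)$}{Gamma0(p)}}\label{sec3}

Let $p$ be any prime and let $\HH$ be the upper half plane. The universal covering group of $\SL_2(\R)$ consists of the pairs $(\gamma,\lambda)$, where $\gamma=\mt abcd$ and $\lambda$ is a holomorphic logarithm of $cz+d$ on $\HH$. The product is $(\gamma,\lambda)(\gamma',\lambda')=(\gamma\gamma',\lambda\circ\gamma'+\lambda')$. We identify the kernel of the covering with $\z$ through the generator $(I_2,-2\pi i)$.

Let $L(z):=2\pi iz+24\sum_{k\geq1}\log(1-e^{2\pi ikz})$, a logarithm of the discriminant $\Delta=\eta^{24}$. The formulas
\[
\rho(\gamma,\lambda):=\frac{L(\gamma z)-L(z)-12\lambda(z)}{2\pi i},\qquad
\rho'(\gamma,\lambda):=\frac{L(p\cdot\gamma z)-L(pz)-12\lambda(z)}{2\pi i}
\]
define $\z$-valued characters of the preimages of $G_1$ and of $\pi_p^{-1}G_1\pi_p$, respectively. Both send $(I_2,-2\pi i)$ to $12$. Modulo $12$, the first is the abelianization map $\ve:G_1\arr\z/12$ with $\ve(T)=1$, and the second is $\ve\circ\beta_p$. The difference $\rho'-\rho$ descends to the Dedekind--Rademacher homomorphism
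\[
\varphi:\Gamma_0(p)\arr\z,\qquad\varphi(\gamma)=\frac{g(\gamma z)-g(z)}{2\pi i},\qquad g(z):=L(pz)-L(z).
\]

\begin{lem}\label{theta-p}
The map $\partial$ identifies $H_2(G_p)$ with the group of all $h\in H_1(\Gamma_0(p))$ such that $\ve(h)=0$ and $12\mid\varphi(h)$. Under this identification, $\theta_p(h)=(\varphi(h)/12,\chi(h))$.
\end{lem}
\begin{proof}
Since $H_2(G_1)=0$, the sequence (\ref{MV}) identifies $H_2(G_p)$ with $\ker(\ve)\cap\ker(\ve\circ\beta_p)$. The first claim follows because $\varphi\equiv\ve\circ\beta_p-\ve\pmod{12}$.

Now push out the extension defining $e$ along $\z\se\q$. Subtracting $\rho(\tilde\gamma)/12$ from any lift $\tilde\gamma$ of $\gamma$ gives a homomorphic section over $G_1$. Subtracting $\rho'(\tilde\gamma)/12$ gives one over $\pi_p^{-1}G_1\pi_p$. Their difference on $\Gamma_0(p)$ is $\varphi/12$, so $e=\varphi/12$ by Lemma \ref{sections}.
\end{proof}

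From now on we regard $H_2(G_p)$ and $K_p$ as subgroups of $H_1(\Gamma_0(p))$. Consider
\[
\Psi:=(\varphi,\ve,\chi):H_1(\Gamma_0(p))\larr\z\oplus\z/12\oplus\F_p^\times .
\]
Let $U:=E_{21}(-p)$. It is conjugate to $T^p$ in $G_1$. It is also conjugate to $T$ by the transformation $z\mapsto-1/pz$, which changes $g$ into $-g$ plus a constant. Hence
\begin{equation}\label{values}
\Psi(T)=(p-1,1,1),\qquad\Psi(U)=(1-p,p,1),\qquad\Psi(-I_2)=(0,6,-1).
\end{equation}
Let $h\mapsto h^*$ be the involution induced by conjugation by ${\rm diag}(-1,1)$. Since $T^*=T^{-1}$ and $g(-\bar z)=\overline{g(z)}$, we have
\begin{equation}\label{star}
\Psi(h^*)=(-\varphi(h),-\ve(h),\chi(h)).
\end{equation}

For the rest of this section let $p\geq5$, and define $\nu:\F_p^\times\arr\z/2$ by $(-1)^{\nu(x)}=\leg xp$.

\begin{prp}\label{image}
The image of $\Psi$ is the subgroup
\[
\LL:=\{(k,j,x):k\equiv(p-1)j+12\nu(x)\pmod{24}\},
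\]
which has index $24$ in $\z\oplus\z/12\oplus\F_p^\times$.
\end{prp}
\begin{proof}
The congruence makes sense because $p-1$ is even. The function $f(z):=\eta(z)^p/\eta(pz)$ satisfies
\[
f(\gamma z)=\leg dp(cz+d)^{(p-1)/2}f(z)\qquad\text{for }\gamma=\mt abcd\in\Gamma_0(p)
\]
(see \cite[Theorem 1.64]{Ono}). On the other hand, $f(z)=\exp((pL(z)-L(pz))/24)$, so the definitions of $\rho$ and $\rho'$ give
\[
f(\gamma z)=\exp\Big(\frac{2\pi i}{24}\big((p-1)\ve(\gamma)-\varphi(\gamma)\big)\Big)(cz+d)^{(p-1)/2}f(z).
\]
Since $\leg dp=\leg ap$, this proves that $\im(\Psi)\se\LL$.

The map $(\ve,\chi)$ is onto, because $\chi$ is onto, $\ve(T)=1$ and $\chi(T)=1$. It therefore suffices to show that $(24,0,1)\in\im(\Psi)$.

By the congruence, $\varphi(\ker\ve)=12s\z$ for some $s\geq0$. Some element of $\ker\ve$ has nonsquare image under $\chi$, so $s$ is odd. By (\ref{values}), the elements $T^{12}$ and $T^pU^{-1}$ lie in $\ker\ve$, and they show that
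\[
s\mid p-1,\qquad 12s\mid p^2-1 .
\]
Suppose that an odd prime $r$ divides $s$. Then $r\mid p-1$ and $r\nmid p+1$. If $r=3$, it follows that $9\mid p-1$. In all cases, then, $tr$ divides both $p-1=\varphi(T)$ and $12s$. Since $T$ and $\ker\ve$ generate $H_1(\Gamma_0(p))$, every value of $\varphi$ is divisible by $tr$. Hence $\exp(g/tr)$ is invariant under $\Gamma_0(p)$. Its $tr$-th power is $\Delta(pz)/\Delta(z)$, so it is a rational function on $X_0(p)$ with divisor $(N/r)((\infty)-(0))$. This contradicts Theorem \ref{facts}(i).

Thus $s=1$, and there is an $h$ with $\varphi(h)=12$ and $\ve(h)=0$. By (\ref{star}), $\Psi(h-h^*)=(24,0,1)$.
\end{proof}

Let $W$ be the kernel of the natural surjection $H_1(\Gamma_0(p))\arr H_1(X_0(p)(\C))$.

\begin{thm}\label{count}
Let $p\geq5$ be a prime.
\par {\rm (i)} The image of $\theta_p$ is $M_p$, and $K_p=\ker(\Psi)$.
\par {\rm (ii)} We have $K_p\cap W=0$, and $K_p+W$ has index $N^2$ in $H_1(\Gamma_0(p))$.
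\end{thm}
\begin{proof}
Part (i) follows from Lemma \ref{theta-p} and Proposition \ref{image} by taking $j=0$.

For (ii), recall that $\Gamma_0(p)$ has two cusps. It has two elliptic points of order $2$ if $4\mid t$, two of order $3$ if $3\mid t$, and no others \cite[Proposition 1.43]{Shi}. In the standard presentation of the Fuchsian group $\Gamma_0(p)/\{\pm I_2\}$, use the long relation to eliminate the generator at the cusp $0$. This shows that $W=\z T\oplus F$, where $F$ is generated by the classes of the elements of finite order. The product of the orders of the elliptic points is $(t/2)^2$. Taking $-I_2$ into account, we get $|F|\leq t^2/2$.

We claim that $|\Psi(F)|\geq t^2/2$. Note that $\varphi(F)=0$. Suppose that $\gamma\in\Gamma_0(p)$ has order $k\in\{3,4\}$. Then $\ve(\gamma)$ has order $k$. So does $\chi(\gamma)$, because it is a root modulo $p$ of the characteristic polynomial of $\gamma$, which is $X^2+X+1$ or $X^2+1$. By (\ref{star}), the elements $\Psi(\gamma)$ and $\Psi(\gamma^*)$ generate a group of order $9$ if $k=3$, and of order $8$ if $k=4$. So $|\Psi(F)|$ is divisible by $9$ if $3\mid t$, and by $8$ if $4\mid t$. It is always even, by (\ref{values}). Since $t\in\{2,4,6,12\}$, the claim follows.

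Therefore $|F|=t^2/2$ and $\Psi$ is injective on $F$. As $\varphi(T)=p-1\neq0$, the map $\Psi$ is injective on $W$. This means that $K_p\cap W=0$. The index of $\Psi(W)$ in $\z\oplus\z/12\oplus\F_p^\times$ is
\[
(p-1)\cdot\frac{12(p-1)}{t^2/2}=24N^2 .
\]
By Proposition \ref{image}, the group $H_1(\Gamma_0(p))/(K_p+W)\simeq\LL/\Psi(W)$ has order $N^2$.
\end{proof}

\section{Inverting one more prime}\label{sec4}

The next proposition is due to Hutchinson when $6\mid m$ \cite[Theorem 5.17]{Hut}. It was extended in \cite[Theorem 5.2 and Proposition 6.1]{MRV} and in \cite{APRV}. We include a short proof, along the same lines, of the form that we need.

\begin{prp}\label{step}
Let $m>1$ and let $p\geq5$ be a prime not dividing $m$. Then the sequence
\[
H_2(G_m)\larr H_2(G_{mp})\overset{\delta_p}{\larr}\F_p^\times
\]
is exact.
\end{prp}
\begin{proof}
Let $R:=\prod_{r\nmid mp}\SL_2(\z_r)$. The closures of $G_m$, $\Gamma_0(m,p)$ and $\Gamma(m,p)$ are the products of $R$ with $\SL_2(\z_p)$, with $\BB_p$ and with a pro-$p$ group, respectively. By Theorem \ref{CSP} and Lemma \ref{local},
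\[
H_1(G_m)=R^{\ab},\qquad H_1(\Gamma_0(m,p))=R^{\ab}\oplus\F_p^\times,\qquad H_1(\Gamma(m,p))=R^{\ab}\oplus P,
\]
where $P$ is a finite $p$-group. The last equality is a decomposition of $\SL_2(\F_p)$-modules, and the action on $R^{\ab}$ is trivial.

We first show that $H_2(\Gamma_0(m,p))\arr H_2(G_m)$ is surjective. Compare the Lyndon/Hochschild--Serre spectral sequences of these two groups with respect to $\Gamma(m,p)$. The quotients are ${\rm B}(\F_p)$ and $\SL_2(\F_p)$. In the target, $E^2_{2,0}=H_2(\SL_2(\F_p))=0$. The map on $E^2_{0,2}$ is a surjection of coinvariants. Since $\SL_2(\F_p)$ is perfect, the term $E^2_{1,1}$ of the target is $H_1(\SL_2(\F_p),P)$. The group $H_1({\rm B}(\F_p),P)$ maps onto it by transfer, because the index $p+1$ is prime to $p$. Finally, $E^\infty_{0,2}$ and $E^\infty_{1,1}$ are quotients of $E^2_{0,2}$ and $E^2_{1,1}$. This proves the surjectivity.

Conjugation by $\mt0{-1}p0$ preserves $\Gamma_0(m,p)$ and exchanges $G_m$ with $G_m'$. So $H_2(\Gamma_0(m,p))\arr H_2(G_m')$ is also surjective, and (\ref{MV}) shows that $\ker(\partial)$ is the image of $H_2(G_m)$. The image of $\partial$ maps to zero in $H_1(G_m)=R^{\ab}$, so $\chi$ is injective on it. Hence $\ker(\delta_p)=\ker(\partial)$.
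\end{proof}

\begin{lem}\label{induction}
Let $m$ and $p$ be as in Proposition \ref{step}.
\par {\rm (i)} The natural map $K_m\arr K_{mp}$ is surjective.
\par {\rm (ii)} If $\im(\theta_m)=M_m$, then $\im(\theta_{mp})=M_{mp}$.
\end{lem}
\begin{proof}
An element of $K_{mp}$ comes from $H_2(G_m)$ by Proposition \ref{step}, and any preimage lies in $K_m$ by the compatibility of the maps $\theta$. This proves (i).

By Theorem \ref{count}(i), $\delta_p$ maps $H_2(G_p)$ onto $\F_p^\times$. So $H_2(G_{mp})$ is generated by the images of $H_2(G_m)$ and $H_2(G_p)$, and $\im(\theta_{mp})=M_m+M_p$. The projection $M_{mp}\arr\F_p^\times$ has kernel $M_m$ and is surjective on $M_p$. Thus $M_m+M_p=M_{mp}$.
\end{proof}

\section{The second homology of \texorpdfstring{$\SL_2(\z[1/pq])$}{SL2(Z[1/pq])}}\label{sec5}

Fix distinct primes $p,q\geq5$, a prime $\ell\neq p$ and an embedding $\overline\q\se\C$. Let $\Lambda:=\mu_{\ell^\infty}(\overline\q)$, written additively. This group is divisible, so a homomorphism to $\Lambda$ extends from a subgroup of an abelian group to the whole group.

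We call a character $x:\Gamma_0(p)\arr\Lambda$ \emph{extendable} if its restriction to $H_2(G_p)\se H_1(\Gamma_0(p))$ factors through the natural map $H_2(G_p)\arr H_2(G_{pq})$. The extendable characters form a group.

\begin{lem}\label{easy}
Every character $x:\Gamma_0(p)\arr\Lambda$ which vanishes on $K_p$ is extendable.
\end{lem}
\begin{proof}
On $H_2(G_p)$ we have $x=f\circ\theta_p$ for some $f:M_p\arr\Lambda$. Extend $f$ to $\z\oplus\F_p^\times\oplus\F_q^\times$ and compose it with $\theta_{pq}$.
\end{proof}

Our aim is to prove the converse.

\begin{lem}\label{square}
If $x$ is extendable, then there are characters $x':\Gamma_0(p)\arr\Lambda$ and $y,y':\Gamma_0(q)\arr\Lambda$ such that
\begin{equation}\label{relation}
x-x'\circ\beta_q=y-y'\circ\beta_p\qquad\text{on }\Gamma_0(pq).
\end{equation}
\end{lem}
\begin{proof}
Choose $c:H_2(G_{pq})\arr\Lambda$ inducing $x$ on $H_2(G_p)$, and consider the corresponding central extension of $G_{pq}$ by $\Lambda$. For $d\mid pq$ let $V_d:=\pi_d^{-1}G_1\pi_d\se G_{pq}$. Since $H^2(V_d,\Lambda)=\Hom(H_2(G_1),\Lambda)=0$, the extension has a homomorphic section $s_d$ over $V_d$. Let $x_{d,d'}$ be the character $\gamma\mapsto s_d(\gamma)s_{d'}(\gamma)^{-1}$ of $V_d\cap V_{d'}$.

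By Lemma \ref{sections}, $x-x_{1,p}$ vanishes on $H_2(G_p)$, which is the kernel of $H_1(\Gamma_0(p))\arr H_1(V_1)\oplus H_1(V_p)$. So $x-x_{1,p}$ is the difference of the restrictions of a character of $V_1$ and a character of $V_p$. After twisting $s_1$ and $s_p$ by these characters, we may assume that $x_{1,p}=x$.

All four groups $V_d$ contain $\Gamma_0(pq)$, and on this subgroup
\[
x_{1,p}+x_{p,pq}=x_{1,q}+x_{q,pq}.
\]
Moreover,
\[
V_1\cap V_q=\Gamma_0(q),\qquad V_p\cap V_{pq}=\pi_p^{-1}\Gamma_0(q)\pi_p,\qquad V_q\cap V_{pq}=\pi_q^{-1}\Gamma_0(p)\pi_q .
\]
We may therefore define $y$, $y'$ and $x'$ by $y=x_{1,q}$, $y'\circ\beta_p=x_{p,pq}$ and $x'\circ\beta_q=x_{q,pq}$.
\end{proof}

The characters $\Gamma_0(p)\arr\Lambda$ which vanish on $W$ form the group
\begin{equation}\label{kummer}
\Hom(H_1(X_0(p)(\C)),\Lambda)=H^1_{\et}(X_0(p)_{\overline\q},\Lambda)=J[\ell^\infty].
\end{equation}
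The second identification comes from Kummer theory and is Galois equivariant.

\begin{prp}\label{unramified}
If $x\in J[\ell^\infty]$ is extendable, then $x$ is unramified at $p$.
\end{prp}
\begin{proof}
Let $\sigma$ be an element of any inertia group at $p$, and put $u:=(\sigma-1)x\in J[\ell^\infty]$. We show in three steps that $u=0$.

\smallskip
{\bf Step 1.} For $M\in\{p,q,pq\}$ let $\Gamma_M:=\Gamma_1(4)\cap\Gamma_0(M)$. Let $Y_M$ be the modular curve over $\q$ which classifies elliptic curves with a point of order $4$ and a cyclic subgroup of order $M$. The group $\Gamma_M$ acts freely on $\HH$ with quotient $Y_M(\C)$. Hence
\[
\Hom(\Gamma_M,\Lambda)=H^1_{\et}(Y_{M,\overline\q},\Lambda)
\]
is a $\Gal(\overline\q/\q)$-module. The map $Y_p\arr X_0(p)$ is defined over $\q$. So are the degeneracy maps $Y_{pq}\arr Y_p$ induced by $z\mapsto z$ and $z\mapsto qz$, and the degeneracy maps $Y_{pq}\arr Y_q$ induced by $z\mapsto z$ and $z\mapsto pz$. Thus restriction of characters, and composition with $\beta_q$ or $\beta_p$, are Galois equivariant.

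Over $\z[1/2q]$, the curve $Y_q$ has a model which is the complement of a finite \'etale divisor in a smooth proper curve \cite{DR,KM}. Since $p\nmid2q\ell$, the module $\Hom(\Gamma_q,\Lambda)$ is unramified at $p$ \cite[Expos\'e XIII, \S2]{SGA1}. Now restrict (\ref{relation}) to $\Gamma_{pq}$ and apply $\sigma-1$. The right side is killed, and we obtain
\begin{equation}\label{ihara}
u=u'\circ\beta_q\quad\text{on }\Gamma_{pq},\qquad\text{where }u':=(\sigma-1)(x'|_{\Gamma_p}).
\end{equation}

\smallskip
{\bf Step 2.} We show that $u\in\Sigma$. Let
\[
\Gamma:=\big\{\mt abcd\in G_q: c\equiv0\ ({\rm mod}\ 4p),\ a\equiv d\equiv1\ ({\rm mod}\ 4)\big\}.
\]
This group is normalized by $\pi_q$. It contains $E_{12}(b)$ and $E_{21}(4pb)$ for all $b\in\z[1/q]$, so it is dense in $\SL_2(\q_q)$. By Theorem \ref{amalgam},
\[
\Gamma=\Gamma_p\ast_{\Gamma_{pq}}\pi_q^{-1}\Gamma_p\pi_q .
\]
By (\ref{ihara}), the characters $u$ and $u'\circ\beta_q$ of the two factors glue to a character of $\Gamma$. By Theorem \ref{CSP}, this character kills a principal congruence subgroup of $G_q$. Hence $u$, as a character of $\Gamma_0(p)$, kills a principal congruence subgroup of $G_1$.

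It follows that $u$ extends continuously to the closure $\prod_{r\neq p}\SL_2(\z_r)\times\BB_p$ of $\Gamma_0(p)$. By Lemma \ref{local} we can write $u=u_1+u_2\circ\chi$, where $u_1$ is a character of $G_1$ and $u_2$ is a character of $\F_p^\times$. We have $u(T)=0$, since $T\in W$, and $\chi(T)=1$. So $u_1(T)=0$, and hence $u_1=0$. Thus $u$ vanishes on $\Gamma_1(p)$. Its pullback to $H^1(X_1(p)(\C),\Lambda)\se\Hom(\Gamma_1(p),\Lambda)$ is therefore zero, that is, $u\in\Sigma$.

\smallskip
{\bf Step 3.} Embed $\overline\q$ in $\overline\q_p$ by the place that defines the chosen inertia group. By Theorem \ref{facts}(iii), the group $(\sigma-1)J[\ell^\infty]$ is contained in $J(\q_p^{\ur})$. It is divisible, so its image in the finite group $\Phi$ is trivial. In particular $u$ maps to zero in $\Phi$. Since $u\in\Sigma$, Theorem \ref{facts}(ii) gives $u=0$.
\end{proof}

\begin{prp}\label{converse}
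Let $\EE\se J[\ell^\infty]$ be the group of characters $\Gamma_0(p)\arr\Lambda$ which vanish on $K_p+W$.
\par {\rm (i)} The group $\EE$ is the $\ell$-primary part of $J[\II]$.
\par {\rm (ii)} Every extendable character vanishes on $K_p$.
\end{prp}
\begin{proof}
Lemma \ref{easy}, Proposition \ref{unramified} and Theorem \ref{ribet} give the inclusions
\[
\EE\se\{x\in J[\ell^\infty]:x\text{ is extendable}\}\se J[\II]\cap J[\ell^\infty].
\]
By Theorem \ref{count}(ii) and Theorem \ref{ribet}, the order of each of the outer groups is the $\ell$-part of $N^2$. So the three groups coincide, which proves (i).

Let $x$ be any extendable character. Since $K_p\cap W=0$, there is a character $x_1$ which vanishes on $K_p$ and agrees with $x$ on $W$. It is extendable by Lemma \ref{easy}. Then $x-x_1$ is extendable and vanishes on $W$, so it lies in $\EE$. Hence $x$ vanishes on $K_p$.
\end{proof}

\begin{thm}\label{two-primes}
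If $p,q\geq5$ are distinct primes, then $\theta_{pq}$ is injective.
\end{thm}
\begin{proof}
Suppose that $h\in K_{pq}$ is nonzero. There are a prime $\ell$ and a homomorphism $c:H_2(G_{pq})\arr\mu_{\ell^\infty}$ with $c(h)\neq0$. Exchanging $p$ and $q$ if necessary, we may assume that $\ell\neq p$. Extend the pullback of $c$ from $H_2(G_p)$ to a character $x$ of $\Gamma_0(p)$. Then $x$ is extendable, so it vanishes on $K_p$ by Proposition \ref{converse}(ii). But $h$ comes from $K_p$ by Lemma \ref{induction}(i). Thus $c(h)=0$, a contradiction.
\end{proof}

\section{The second homology of \texorpdfstring{$\SL_2(\z[1/n])$}{SL2(Z[1/n])} for general \texorpdfstring{$n$}{n}}\label{sec6}

\begin{lem}\label{small}
For $m=2,3,6$, the map $\theta_m$ is an isomorphism onto $M_m$.
\end{lem}
\begin{proof}
We use Lemma \ref{theta-p} and (\ref{values}). For $p=2$, the class of $T^{12}$ lies in $H_2(G_2)$ and maps to a generator of $M_2\simeq\z$. For $p=3$, the class of the matrix $-T^6$ lies in $H_2(G_3)$ and maps to the generator $(1,-1)$ of $M_3\simeq\z$. Both classes have $e=1$, so they generate the infinite cyclic groups $H_2(G_2)$ and $H_2(G_3)$ of Theorem \ref{known}. This settles $m=2,3$.

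It follows that the image of $\theta_6$ is $M_2+M_3=M_6\simeq\z\oplus\z/2$. A surjection between isomorphic finitely generated abelian groups is injective, so Theorem \ref{known} settles $m=6$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $m:=\gcd(n,6)>1$, start from Lemma \ref{small} and adjoin the prime factors of $n/m$ one at a time. Lemma \ref{induction} then gives (i) and (ii).

If $\gcd(n,6)=1$, part (i) follows in the same way from Theorem \ref{count}(i). For (ii), choose two prime factors $p,q$ of $n$. By Lemma \ref{induction}(i), $K_n$ is a quotient of $K_{pq}$, which vanishes by Theorem \ref{two-primes}.

For (iii), put $H:=H_1(X_0(p)(\C))$. By Theorem \ref{count}(ii), $K_p$ maps isomorphically onto a subgroup $\overline K\se H$ of index $N^2$. This number is prime to $p$. Choose any prime $q\geq5$ different from $p$ and apply Proposition \ref{converse}(i) for all $\ell\neq p$. We find that the annihilator of $\overline K$ in $\Hom(H,\mu_\infty)=J(\overline\q)_{\rm tors}$ is $J[\II]$. The Hecke actions on $H$ and on $\Hom(H,\mu_\infty)$ are adjoint, so $J[\II]$ is also the annihilator of $\II H$. Hence $\overline K=\II H$.
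\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B we have $H_2(G_n)\simeq M_n$, which gives (i).

Let $n$ be odd. The projection $M_n\arr\z$ is onto, so $M_n\simeq\z\oplus Q$, where $Q$ is the kernel of the product of the Legendre symbols $\bigoplus_{p\mid n}\F_p^\times\arr\{\pm1\}$. The group $Q$ contains all elements of odd order. For each $p\mid n$, let $h_p$ generate the $2$-primary part of $\F_p^\times$. Each $h_p$ is a nonsquare. By the choice of $q$, the element $h_ph_q^{-1}$ has the same order as $h_p$ for $p\neq q$. So the $2$-primary part of $\bigoplus_{p\mid n}\F_p^\times$ is
\[
\langle h_q\rangle\oplus\bigoplus_{p\mid(n/q)}\langle h_ph_q^{-1}\rangle,
\]
and that of $Q$ is obtained by replacing $\langle h_q\rangle$ with $\langle h_q^2\rangle$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem C]
The ring $A$ is the directed union of the rings $\z[1/n]$ with $n>1$ invertible in $A$, and homology commutes with directed unions. Taking $A=\q$ in the first place, we see from Theorem B that
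\[
(e,(\delta_p)_p):H_2(\SL_2(\q))\larr\z\oplus\bigoplus_p\F_p^\times
\]
is an isomorphism. For general $A$, the image of $H_2(\SL_2(A))$ is the union of the groups $M_n$ with $n\in A^\times$.

Map $(k,(x_p)_p)$ to $x_p\in\mu(\q_p)$ for odd $p$, and to $(-1)^k\prod_{p>2}\leg{x_p}p\in\mu(\q_2)$. The resulting map to $\bigoplus_{p\notin A^\times}\mu(\q_p)$ is surjective, since the $x_p$ and the parity of $k$ can be chosen freely. Its kernel is the union just described. This proves exactness.

If at least two primes are invertible in $A$, or if $A$ is $\z[1/2]$ or $\z[1/3]$, then the first map is injective by Theorem B(ii). If $A=\z[1/p]$ with $p\geq5$, its kernel is $K_p$. By Theorem \ref{count}(ii), this group is free of rank twice the genus of $X_0(p)$. The genus is zero exactly for $p=5,7,13$.
\end{proof}

\begin{rem}\label{conj}
Let $n$ be composite and prime to $2\cdot3\cdot5\cdot7\cdot13$. Conjecture 7.3 of \cite{MRV} is stated in terms of a prime $p\mid n$ for which $H_2(G_p)$ has least rank. It predicts that $H_2(G_n)$ has the same rank as $H_2(G_p)$, which is at least $3$. It also predicts a torsion subgroup of order $(t/2)\prod_{r\mid(n/p)}(r-1)$, where $t=\gcd(p-1,12)$ and $r$ runs over primes. By Theorem A the rank is $1$, and the torsion subgroup has order $\frac12\prod_{r\mid n}(r-1)$. This exceeds the predicted order by the factor $N=(p-1)/t>1$.
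\end{rem}

\end{document}
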